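\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hilbert functions of generic unions of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Catalisano and Geramita proved that one plane together with generic lines has bipolynomial Hilbert function. They conjectured the same for every generic union of disjoint linear spaces. We prove their conjecture for any number of planes, lines and points in $\PP^n$, in every degree, for all $n\ge7$. We also give a partial result in $\PP^6$.
\end{abstract}

\maketitle

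\section{Introduction}

Write $HF(X,\cdot)$ and $hp(X,\cdot)$ for the Hilbert function and Hilbert polynomial of a scheme $X\subset\PP^n$. Following \cite{CCG}, the Hilbert function is called \emph{bipolynomial} if
\[HF(X,d)=\min\left\{\binom{n+d}{n},\,hp(X,d)\right\}\quad\text{for all }d\ge0.\]
Generic points have this property. So do generic lines when $n\ge3$, by a theorem of Hartshorne and Hirschowitz \cite{HH}. Carlini, Catalisano and Geramita \cite{CCG} proved it for one plane together with generic lines, and were led to the following statement.

\begin{quote}
{\bf Conjecture} \cite{CCG}. \emph{A generic union of pairwise disjoint linear subspaces of $\PP^n$ has bipolynomial Hilbert function.}
\end{quote}

The same authors settled the degree $d=2$ in \cite{quadrics}, and Ballico \cite{Ballico} treated lines together with a few planes. Aladpoosh and Catalisano \cite{AC} single out the case of arbitrarily many planes as the natural next step, and the problem is still described as largely open in \cite{HHT}. We solve this case in every ambient space except $\PP^5$ and $\PP^6$.

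\begin{thm}\label{main}
Let $X\subset\PP^n$ be a generic union of $s$ planes, $f$ lines and $k$ points. If $n\ge7$, then for every $d\ge0$
\[HF(X,d)=\min\left\{\binom{n+d}{n},\ s\binom{d+2}{2}+f(d+1)+k\right\}.\]
If $n=6$, this formula holds in every degree $d$ with $s\binom{d+2}2\le\frac57\binom{d+6}6$.
\end{thm}

As in \cite{HH,CCG}, we specialize components into a hyperplane, and we adjust the numerical count with the embedded points that appear when two components meet. This procedure pushes planes down to $\PP^5$. It cannot be continued there, since any two planes in $\PP^4$ meet.

In $\PP^5$ we use a different degeneration, which breaks planes and lines into linear pieces in several copies of $\PP^3\times\PP^1$. The use of weights is in the spirit of \cite{Draisma}, and the plane pieces are controlled by the classical interpolation nodes of \cite{CY}. This yields only an approximate result in $\PP^5$. However, a configuration coming from $\PP^7$ has by then acquired many generic points, and these absorb the error.

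Section \ref{basic} fixes notation and recalls known results. Section \ref{base} deals with $\PP^5$. Section \ref{lemmata} prepares the induction, which is carried out in Section \ref{general}. We close with two applications and a remark on the remaining cases.

\section{Notation and basic tools}\label{basic}

We work over $\mathbb C$. Put
\[N(p,d)=\binom{p+d}{p},\qquad r_d=\binom{d+2}{2},\qquad s_p(d)=\frac{N(p,d)}{r_d}.\]
Then
\begin{equation}\label{ids}
N(p,d-1)=\frac dp\,N(p-1,d),\qquad s_p(d)-s_p(d-1)=\frac{p-2}{p}\,s_{p-1}(d).
\end{equation}

\begin{defn}
A \emph{pair} is a union of two linear spaces, each a line or a plane, that meet in exactly one point. It is a \emph{conic}, a \emph{mixed pair} or a \emph{plane pair} according as it contains $0$, $1$ or $2$ planes. A line or plane that is a connected component on its own is \emph{free}.

An \emph{arrow} on a linear space is a scheme of length two supported on it but not contained in it. A \emph{hinge} consists of two planes meeting along a line, together with a scheme of length two that is supported on this line and not contained in the span of the planes.
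\end{defn}

Forming a pair lowers $hp(\cdot,d)$ by $1$, an arrow raises it by $1$, and a hinge has Hilbert polynomial $2r_d-d$. All our configurations $X\subset\PP^p$ are generic unions of such objects and points. For $d\ge1$ they satisfy $\dim(I_X)_d\ge N(p,d)-hp(X,d)$.

\begin{defn}
In degree $d$, we call $X$ \emph{independent} if equality holds here. It has \emph{maximal rank} if it is independent or $(I_X)_d=0$. It is \emph{large} if it has no isolated points and $hp(X,d)\ge N(p,d)-d$.
\end{defn}

\begin{rem}\label{reduce}
Adding generic points preserves maximal rank, and deleting components preserves independence. To prove that $X$ has maximal rank, we may therefore delete its isolated points and then add free lines until it first becomes large.
\end{rem}

Let $H=\{h=0\}$ be a hyperplane and let $L$ be a space of forms. We use Castelnuovo's exact sequence in the form
\begin{equation}\label{cast}
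\dim L=\dim L|_H+\dim\{G: hG\in L\}.
\end{equation}
Moreover, if $L$ contains no nonzero multiple of $h$, then no nonzero element of $L$ vanishes at $\dim L$ generic points of $H$; see \cite[Lemma 2.2]{CCG}.

Part (i) of the next lemma is the sundial degeneration of \cite{HH,CCG}.

\begin{lem}\label{degen}
Let $\Lambda,\Lambda'\subset H$ form either \textup{(i)} a pair, or \textup{(ii)} the two planes of a hinge contained in $H$. There is a family $\Lambda'_\eps\to\Lambda'$ such that every limit $F$ of forms vanishing on $\Lambda\cup\Lambda'_\eps$ vanishes on the pair or hinge. Moreover, if $F=hG$, then $G$ vanishes on $\Lambda\cap\Lambda'$. In case \textup{(i)} the family may be taken to fix a given point of $\Lambda'\setminus\Lambda$.
\end{lem}

\begin{proof}
Choose a vector $\mathbf n$ with $h(\mathbf n)=1$. In case (i), complete a vector $\mathbf x$ representing $\Lambda\cap\Lambda'$ to a basis of $\Lambda'$, and replace $\mathbf x$ by $\mathbf x+\eps\mathbf n$. In the limit, $\partial_{\mathbf n}F(\mathbf x)=0$. For $F=hG$ this says that $G(\mathbf x)=0$.

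In case (ii), let $\mathbf x,\mathbf y$ span the common line, with the length two scheme located at $\mathbf y$ in the direction $\mathbf m$. In a basis of $\Lambda'$, replace $\mathbf x,\mathbf y$ by $\mathbf x+\eps\mathbf n,\mathbf y+\eps\mathbf m$. In the limit,
\[(\xi\partial_{\mathbf n}F+\eta\partial_{\mathbf m}F)(\xi\mathbf x+\eta\mathbf y)=0\quad\text{for all }\xi,\eta.\]
Taking $\xi=0$ shows that $F$ vanishes on the hinge. For $F=hG$ the identity reads $\xi G(\xi\mathbf x+\eta\mathbf y)=0$.
\end{proof}

We rely on four published results.

\begin{thm}\label{known}
The following generic unions in $\PP^p$ have maximal rank.
\begin{itemize}
\item[(i)] Lines, for $p\ge3$, in every degree \cite{HH}.
\item[(ii)] One plane and lines, for $p\ge4$, in every degree \cite{CCG}.
\item[(iii)] Lines and $3$-dimensional sundials, for $p\ge3$, in every degree \cite{sundials}.
\item[(iv)] Pairwise disjoint linear spaces, in degree $2$ \cite[Theorem 3.2]{quadrics}.
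\end{itemize}
\end{thm}

A $3$-dimensional sundial is a conic with an embedded point at the node, pointing out of the plane of the conic. It is a flat limit of a conic and a point. So (iii) implies:
\begin{equation}\label{conics}
\begin{gathered}
\text{for $p\ge3$, a generic union of $q$ conics, any number of lines}\\
\text{and at least $q$ points has maximal rank.}
\end{gathered}
\end{equation}

\section{The base of the induction: planes in $\PP^5$}\label{base}

Write $\PP^5=\PP(V)$. By duality, a union of linear spaces $\PP(U)$ is independent in degree $e$ exactly when the sum of the subspaces $S^eU\subset S^eV$ is direct. Choose $V=A\oplus B$ with $\dim A=4$ and $\dim B=2$. Then
\[S^eV=\bigoplus_{i+j=e}S^iA\otimes S^jB.\]
We call the summand with index $i$ the \emph{level} $i$, and throughout this section $j=e-i$. If $\PP(E)\subset\PP(A)$ is a point, line or plane, we call $S^iE\otimes\vb^j$, for $0\ne\vb\in B$, a \emph{thin} point, line or plane. We call $S^iE\otimes S^jB$ a \emph{thick} one.

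Assign to each plane a \emph{type} $(u,v)$ with $0\le u<v\le e$, and to each line a type $(u,v)$ with $0\le u\le v\le e$. For $u<v$, the \emph{pieces} of the component are as follows.
\[
\begin{array}{c|cccc}
\text{level}&i=u&u<i<v&i=v&i>v\\\hline
\text{plane}&\text{thin plane}&\text{thin line}&\text{thick line}&\text{thick point}\\
\text{line}&\text{thin line}&\text{thin point}&\text{thick point}&\text{none}
\end{array}
\]
A line of type $(i,i)$ has a single piece, in level $i$. This piece is the sum of a thin line and a thick point supported on it.

\begin{lem}\label{levels}
Suppose that in every level, generic pieces of the prescribed kinds have direct sum. Then the generic union of the planes and lines is independent in degree $e$.
\end{lem}

\begin{proof}
Let $\phi_\eps$ multiply level $i$ by $\eps^{2i(i+1)}$. For a plane of type $(u,v)$, take the basis
\[\va_0,\qquad \va_1+\eps^{4v+2}\vb_1,\qquad \va_2+\eps^{4u+1}\vb_2,\]
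with generic $\va_k\in A$ and $\vb_k\in B$. Apply $\phi_\eps$ to the monomial with exponents $(k_0,k_1,k_2)$ in this basis, and put $k=k_0+k_1$.

Passing from level $i-1$ to level $i$ by using $\va_1$ in place of $\vb_1$ changes the exponent of $\eps$ by $4(i-v)-2$. Using $\va_2$ in place of $\vb_2$ changes it by the larger number $4(i-u)-1$. Hence the term of lowest order is a nonzero multiple of
\[
\begin{array}{ll}
\va_0^{k_0}\va_1^{k_1}\va_2^{u-k}\vb_2^{e-u}&\text{if }k\le u,\\[2pt]
\va_0^{k_0}\va_1^{k_1}\vb_2^{k_2}&\text{if }u<k\le v,\\[2pt]
\va_0^{k_0}\va_1^{v-k_0}\vb_1^{k-v}\vb_2^{k_2}&\text{if }k_0\le v<k,\\[2pt]
\va_0^{k_0}\vb_1^{k_1}\vb_2^{k_2}&\text{if }v<k_0.
\end{array}
\]
These terms form a basis of the sum of the pieces. For a line, omit $\va_0$.

Each component has at most one piece in each level, so the pieces in a given level are generic. By hypothesis the lowest terms, taken over all components, are linearly independent. Hence so are the monomials, for generic $\eps$.
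\end{proof}

We verify the hypothesis level by level, using one of two specializations.

\smallskip\noindent\emph{Slots.} Choose $j+1$ pairwise independent vectors $\vb$. Their $j$-th powers split level $i$ into $j+1$ copies of $S^iA$, which we call slots. A thin piece can be put in any one slot, while a thick piece appears in all of them. A slot may receive any generic lines and points of $\PP^3$ of total weight at most $N(3,i)$, by Theorem \ref{known}(i). Here a line has weight $i+1$ and a point has weight $1$. Alternatively, a slot may receive a single plane.

\smallskip\noindent\emph{A common basis.} Suppose that all pieces are thin, and that each space $S^iE$ is spanned by part of one fixed basis of $S^iA$. The sum is then direct provided that no basis vector is used more than $j+1$ times.

\begin{lem}\label{star}
Let $g\ge1$, $h\ge0$ and $e=h+6g-1$. Suppose that at most $6g$ planes have $u=0$, and at most $g(i+3)$ planes have $u=i$ for each $1\le i\le h$. Suppose also that all planes have $v>h$ and all lines have $u>h$. Then the hypothesis of Lemma \ref{levels} holds in the levels $i\le h$.
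\end{lem}

\begin{proof}
Level $0$ is clear. For $1\le i\le h$, level $i$ has at most $g(i+3)$ thin planes and $g\binom{i+3}2$ thin lines. Take $i+3$ generic planes in $\PP(A)$. The $i$-th powers of their $\binom{i+3}3$ triple points form a basis of $S^iA$, because the product of the $i$ planes missing one such point vanishes at all the others. Each plane contains $r_i$ of these points, and each double line contains $i+1$ of them.

Use each plane and each double line at most $g$ times. Every triple point is then used at most $3g+3g\le j+1$ times.
\end{proof}

For a union $D$ of $a$ planes and $\lambda$ lines that is independent in degree $e$, we write
\[w=\dim(I_D)_e=N(5,e)-ar_e-\lambda(e+1).\]
Our aim is to make $a$ large and $w$ small.

\begin{lem}\label{family}
Let $g\ge1$, $h\ge0$ and $e=h+6g-1$. Write $\binom{h+4}2=6y+\delta$ with $0\le\delta\le5$. There is a union $D_{g,h}$ of $6gy$ planes and some lines, independent in degree $e$, with
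\[w=\binom{h+4}5+g\delta r_h+\sum_{i=h+1}^e(j+1)\bar m_i\ \le\ W:=\binom{h+4}5+g\delta r_h+e\binom{6g}2.\]
Here $\bar m_i$ is the remainder of $m_i=N(3,i)-y(3i-h+1)$ modulo $e+1$.
\end{lem}

\begin{proof}
Since $6gy\le g\binom{h+4}2$, the planes can be given values $u\le h$ as in Lemma \ref{star}. Give $y$ of them each value $v=h+1,\dots,e-1$, and give the remaining $2y$ the value $v=e$.

The levels $i\le h$ have total dimension $\binom{h+4}5+g\binom{h+4}2r_h$, and each plane occupies dimension $r_h$ in them. This accounts for the first two terms of $w$.

In a level $i>h$, distribute the thin lines equally among the slots. Every slot then contains $2y$ lines and $y(i-h-1)$ points, which leaves room $m_i$. We have $m_{h+1}=\delta(h+2)/3\ge0$, and $m_i$ increases with $i$.

Put $x=\lfloor m_i/(e+1)\rfloor$. Add $(j+1)x$ lines of type $(i,i)$, with $x$ of their thin lines in each slot. Every slot receives $x$ further lines and $jx$ further points, of total weight $x(e+1)$. This leaves room $\bar m_i$.
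\end{proof}

In particular, $D_{1,5}$, $D_{1,7}$ and $D_{1,8}$ have $w=176$, $559$ and $868$. In low degree we need a few better configurations.

\begin{lem}\label{small}
The unions $D_e$ in Table \ref{T1} are independent in degree $e$.
\end{lem}

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{c|l|l|rrr}
e&\text{types of planes}&\text{types of lines}&a&\lambda&w\\\hline
2&(0,2)^3&(1,2)&3&1&0\\
3&(0,3)^4&(1,3)^2(2,3)^2&4&4&0\\
4&(0,4)^5(1,4)&(1,4)(2,3)(2,4)^2(3,4)^2&6&6&6\\
5&(0,4)^2(0,5)^4(1,5)^2(2,5)&(1,4)(2,4)(3,5)^5(4,5)(5,5)&9&9&9\\
7&(0,7)^6(1,7)^4(2,7)^5&(3,6)^{10}(4,6)^{11}(5,6)^7&15&28&28\\
8&(0,7)^3(0,8)^3(1,8)^4(2,8)^5(3,8)^6&(4,6)^{14}(5,6)^{14}(6,7)^3&21&31&63
\end{array}$
\smallskip
\caption{Exponents denote repetition.}\label{T1}
\end{table}

\begin{proof}
Level $0$ is clear, and Lemma \ref{star} covers the levels $i\le e-5$ for $e=7,8$. We list the other levels in increasing order. For each we give the numbers of thin planes, thin lines and thin points. After a bar we give the numbers of thick lines and thick points, if there are any.
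\[
\begin{array}{ll}
D_2:&(0,4,0),\ (0,0,0\,|\,3,1);\\
D_3:&(0,6,0),\ (0,6,2),\ (0,0,0\,|\,4,4);\\
D_4:&(1,6,0),\ (0,9,1),\ (0,8,3\,|\,0,1),\ (0,0,0\,|\,6,5);\\
D_5:&(2,7,0),\ (1,9,1),\ (0,14,2),\ (0,8,5\,|\,2,2),\ (0,1,0\,|\,7,8);\\
D_7:&(0,25,0),\ (0,26,10),\ (0,22,21),\ (0,15,0\,|\,0,28),\ (0,0,0\,|\,15,0);\\
D_8:&(0,35,0),\ (0,35,14),\ (0,24,0\,|\,0,28),\ (0,18,0\,|\,3,3),\ (0,0,0\,|\,18,3).
\end{array}
\]
For level $1$ of $D_5$, use a common basis numbered $1,2,3,4$. Take the planes $123$ and $124$, the line $12$ three times, and the line $34$ four times.

In every other case use slots. Give each thin plane its own slot, spread the thin lines as evenly as possible over the other slots, and put the thin points in the room that remains.
\end{proof}

\begin{lem}\label{raise}
Suppose that $a$ planes and $\lambda$ lines in $\PP^5$ are independent in degree $e-1$, with ideal of dimension $w$ in that degree. Then
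\begin{equation}\label{twofifths}
a(e+1)+2\lambda\le\tfrac25N(4,e).
\end{equation}
After adding lines, and optionally one plane, we obtain a union that is independent in degree $e$, with ideal of dimension at most $w+e$ in that degree.
\end{lem}

\begin{proof}
By \eqref{ids}, the inequality is equivalent to $w\ge0$. Put the new components in a generic hyperplane. By \eqref{twofifths} there is room in the trace for one plane. Add as many lines as possible while keeping the Hilbert polynomial of the trace at $e$ at most $N(4,e)$. The trace is independent by Theorem \ref{known}(i) or (ii), and we conclude by \eqref{cast}.
\end{proof}

We now fix the numbers used in the induction. Put $\sigma(2)=4$, $\sigma(12)=150$, $\sigma(16)=350$, and
\[\sigma(d)=\lceil s_7(d)\rceil-\lfloor s_7(d-1)\rfloor\quad\text{for all other }d\ge3.\]
At $d=12$ and $d=16$ the formula would give the smaller values $146$ and $349$. For $d\ge3$ we have
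\[\tfrac57s_6(d)=\tfrac1{21}\tbinom{d+6}4\le\sigma(d)\le s_6(d),\]
and $\sigma(d)<\frac1{21}\binom{d+6}4+2$ unless $d=12$.

For a given $d\ge3$, let $\rho_n$ be the remainder of $N(n,d-1)$ modulo $r_{d-1}$. Write
\[\rho_7=\alpha d+\beta,\qquad 0\le\beta<d,\]
so that $\alpha\le d/2$. Put $\gamma=1$ if $d=3$, and $\gamma=d-1$ otherwise. Given $p$ and $t$, we repeatedly use the division
\begin{equation}\label{div}
N(p,d-1)-tr_{d-1}=\ell d+c,\qquad 0\le c<d.
\end{equation}
Here $c\le\gamma$, since no triangular number is congruent to $2$ modulo $3$.

\begin{prop}\label{numbers}
For every $d\ge3$ there is a union of $a=a(d)$ planes and $\lambda$ lines in $\PP^5$, independent in degree $d-1$, with the following properties. Let $w$ be the dimension of its ideal in degree $d-1$. Let $\sigma(d-1)<s\le\sigma(d)$, put $t=s-a$, and define $\ell,c$ by \eqref{div} with $p=6$. Then
\begin{itemize}
\item[(i)] $\alpha+\beta\le\min\{a,t\}$ and $t\le\sigma(d-1)$;
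\item[(ii)] $\Theta_0:=\frac16\binom{d+5}4-\frac12\bigl(a(d+1)+\sigma(d)\bigr)\ge2\gamma$;
\item[(iii)] $w+d+\max\{0,\rho_7+c-\lambda\}\le\ell$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Case 1: $d\le18$.} Start from the configuration named in Table \ref{T2}, and raise its degree to $d-1$ by Lemma \ref{raise}. For $d=7$ and $d=10$, add the optional plane. The bound on $\lambda$ follows from the bound on $w$. The bound on $\ell$ is its value at $s=\sigma(d)$.

\begin{table}[ht]
\centering\small
$\begin{array}{r|rr|lrrr|rr}
d&\sigma(d)&\rho_7&\text{start}&a&w\le&\lambda\ge&\ell\ge&\lfloor\Theta_0\rfloor\\\hline
3&6&0&D_2&3&0&1&3&2\\
4&10&0&D_3&4&0&4&6&6\\
5&16&0&D_4&6&6&6&12&9\\
6&25&15&D_5&9&9&9&21&11\\
7&35&8&D_5&10&15&24&32&25\\
8&48&12&D_7&15&28&28&66&27\\
9&65&0&D_8&21&63&31&113&29\\
10&87&0&D_8&22&72&72&143&63\\
11&114&44&D_{1,5}&36&176&41&260&30\\
12&150&0&D_{1,5}&36&187&115&290&87\\
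13&186&65&D_{1,5}&36&199&209&378&165\\
14&231&30&D_{1,7}&54&572&167&610&125\\
15&285&0&D_{1,7}&54&586&305&736&233\\
16&350&0&D_{1,8}&66&897&352&977&261\\
17&422&51&D_{2,5}&72&1182&480&1239&360\\
18&506&0&D_{2,6}&84&1542&580&1599&424
\end{array}$
\smallskip
\caption{The degrees $3\le d\le18$.}\label{T2}
\end{table}

All the assertions can be read from the table, except (iii) for $d=6$. There we need $\ell\ge21+c$. If $t=16$, then $(\ell,c)=(21,0)$. If $t\le15$, then $\ell\ge24$ and $c\in\{0,3\}$.

\smallskip\noindent\emph{Case 2: $d\ge19$.} Put
\[g=\left\lfloor\frac{d+7}{12}\right\rfloor,\qquad h=\min\left\{d-6g,\left\lfloor\frac d2\right\rfloor-1\right\},\]
\[\Delta=\frac1{21}\binom{d+5}3,\qquad L=\frac{N(5,d)}{21}.\]
Raise $D_{g,h}$ to degree $d-1$ without adding planes. This takes at most three steps, so $w\le W+3d$. We claim that
\begin{equation}\label{claim}
\Delta+2\le a\le\tfrac{21}{16}\Delta\qquad\text{and}\qquad W+4d\le L.
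\end{equation}
The upper bound on $a$ follows from
\[12a\le(d-h)(h+3)(h+4)\le\tfrac18(d+2)(d+4)(d+6).\]
For $d\le30$, the other two inequalities follow from Table \ref{T3}.

\begin{table}[ht]
\centering\small
$\begin{array}{r|rrrr||r|rrrr}
d&\lceil\Delta\rceil&a&W&\lfloor L\rfloor&d&\lceil\Delta\rceil&a&W&\lfloor L\rfloor\\\hline
19&97&108&1722&2024&25&194&204&4923&6786\\
20&110&132&2046&2530&26&215&240&5886&8091\\
21&124&156&2607&3132&27&237&240&5886&9589\\
22&140&180&3520&3844&28&260&264&8612&11301\\
23&156&180&3520&4680&29&285&306&7989&13250\\
24&174&204&4923&5655&30&312&360&8805&15458
\end{array}$
\smallskip
\caption{The degrees $19\le d\le30$.}\label{T3}
\end{table}

Let $d\ge31$. We have $a\ge\frac g2\bigl((h+3)(h+4)-10\bigr)$. If $h=d-6g$, then $h\ge(d-7)/2$, and hence $96a\ge(d+7)(d^2-41)$. Otherwise we use $6g\ge\lceil(d-4)/2\rceil$. This gives $96a\ge(d-4)(d^2+10d-16)$ for even $d$, and $96a\ge(d-3)(d^2+8d-25)$ for odd $d$. In all cases
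\[96a\ge d^3+5d^2-49d\ge96(\Delta+2).\]
With $z=d+2\ge33$ we also have
\begin{align*}
W+4d&\le\frac{z^5}{3840}+\frac{5d(d+2)(d+7)}{96}+\frac{(d-1)(d+5)(d+7)}8+4d\\
&\le\frac{z^5}{3840}+0.21z^3\le\frac{z^4(z+5)}{2520}\le L.
\end{align*}
This proves \eqref{claim}.

It follows that $t<\frac1{21}\binom{d+5}4\le\sigma(d-1)$, and hence $\ell\ge\lfloor L\rfloor\ge w+d$. Both $a$ and $t$ exceed $\Delta\ge3d/2$, which gives (i). Next,
\[\Theta_0\ge\frac{3d+11}{32}\,\Delta-1\ge2d,\]
which gives (ii). Finally,
\[\lambda d=N(5,d-1)-ar_{d-1}-w\ge\left(\tfrac{19}{24}-\tfrac58-\tfrac1{21}\right)N(5,d)\ge d(r_{d-1}+d).\]
So the maximum in (iii) is zero, and (iii) follows.
\end{proof}

The following exact statement is the one needed for the induction.

\begin{thm}\label{P5}
Keep the notation of Proposition \ref{numbers}, and let $(\alpha',\beta')$ be $(0,0)$ or $(\alpha,\beta)$. Let $Z\subset\PP^5$ be a generic union of $\alpha'$ planes with an arrow, $\beta'$ mixed pairs, $a-\alpha'-\beta'$ free planes, $c$ conics, $\ell$ points and any number of free lines. Then $Z$ has maximal rank in degree $d$.
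\end{thm}

\begin{proof}
Put $\rho'=\alpha'd+\beta'\le\rho_7$. Let $x$ be the largest integer with
\begin{equation}\label{defx}
(a+x)(d+1)+\alpha'-\beta'-c+\max\{\lambda,\rho'+c\}\le N(4,d).
\end{equation}
By \eqref{twofifths},
\[x+\alpha'+1>\frac{(d+2)(d+3)(d+4)}{40}\ge\alpha'+\beta'+2c.\]
For the second inequality, note that its right side is at most $2d-2$ when $d\le5$, and at most $\frac72d-3$ in general. Thus $x\ge\beta'+2c$.

Let $Z_0$ be a configuration like $Z$, but with no isolated points and with $\lambda+x-\beta'-2c$ free lines. Specialize it relative to a hyperplane $H$. The planes and $\lambda$ of the free lines stay transversal to $H$, while the arrows and all other lines go into $H$. The transversal components are generic, and their ideal has dimension $w$ in degree $d-1$.

The trace on $H$ consists of $\beta'+c$ conics, $\alpha'$ lines with an arrow, some free lines and $\lambda$ points. Omit the points, and enlarge each line with an arrow to a conic. The result has $a+x+\alpha'$ irreducible components, and $(a+x+\alpha')(d+1)\le N(4,d)$ by \eqref{defx}. So it is independent by \eqref{conics}. Using \eqref{defx} again, the whole trace is independent.

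By \eqref{cast} and the maximality of $x$, the configuration $Z_0$ is independent, and
\[\dim(I_{Z_0})_d\le w+d+\max\{0,\rho'+c-\lambda\}\le\ell.\]
If $Z$ has at least as many free lines as $Z_0$, its $\ell$ generic points force $(I_Z)_d=0$. If it has fewer, we apply Remark \ref{reduce}.
\end{proof}

\section{Technical lemmata}\label{lemmata}

Fix $d\ge3$, and let $X\subset\PP^p$ be a generic union of planes, lines and pairs. A \emph{cut} of $X$ consists of the following data, subject to $tr_{d-1}+\ell d+c=N(p,d-1)$.
\begin{itemize}
\item A choice of $t$ planes and $\ell$ lines, no two in the same pair. Each chosen line is free or belongs to a conic.
\item A choice of $c$ disjoint \emph{couples} of other components. Each member of a couple is free or is the partner of a chosen line.
\end{itemize}
The \emph{trace} of the cut is the generic configuration $X'\subset\PP^{p-1}$ obtained as follows. Chosen planes become lines, chosen free lines become points, chosen lines in conics are deleted, and couples become pairs. Note that
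\begin{equation}\label{euler}
N(p,d)-hp(X,d)=N(p-1,d)-hp(X',d).
\end{equation}

\begin{lem}\label{cut}
Suppose that $t$ generic planes and $\ell$ generic lines in $\PP^p$ are independent in degree $d-1$ and lie on no hypersurface of degree $d-2$. Then $(I_X)_{d-1}=0$. If $X'$ has maximal rank in degree $d$, so does $X$.
\end{lem}

\begin{proof}
Put all unchosen components in a hyperplane $H$. Let the members of each couple meet as in Lemma \ref{degen}(i), keeping fixed any point at which a chosen line is attached. These limit configurations form an irreducible family. For a generic member, the union $Y$ of the chosen components is generic, the $c$ new nodes are generic points of $H$, and the intersection with $H$ is $X'$.

No nonzero form of degree $d-1$ vanishes on $Y$ and the nodes, by the hypothesis and the remark after \eqref{cast}. This gives the first assertion by semicontinuity. Lemma \ref{degen} and \eqref{cast} also give $\dim(I_X)_d\le\dim(I_{X'})_d$, and we conclude by \eqref{euler}.
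\end{proof}

A cut is \emph{standard} if $\ell$ and $c$ are given by \eqref{div} and all its couples consist of lines. Put
\[\mu_p=\frac{p-1}p\cdot\frac{N(p-1,d)}{d+1}.\]

\begin{lem}\label{enough}
Let $X$ be large, with $s$ planes, $f$ free lines, $q$ conics and $b$ mixed pairs. Choose $t\le s_p(d-1)$ planes, no two in the same pair, and put
\[\Theta=\mu_p-\tfrac12\bigl((s-t)(d+2)+t\bigr).\]
This choice extends to a standard cut in each of the following cases:
\begin{itemize}
\item[(i)] $f\ge\ell+2c$;
\item[(ii)] $\ell\le q$ and $f\ge2c$;
\item[(iii)] $\ell\ge q$ and $\Theta\ge b+\max\{q,2c\}$.
\end{itemize}
Moreover, $\mu_p-t/2\ge\frac{p-2}{p-1}\mu_p\ge\mu_{p-1}$.
\end{lem}

\begin{proof}
Cases (i) and (ii) are clear. Since $X$ is large,
\[f+2q+b\ge\left\lfloor\frac{N(p,d)-sr_d}{d+1}\right\rfloor\ge\ell+\lfloor\Theta\rfloor,\]
where the second inequality follows from \eqref{ids}. In case (iii) we can therefore choose one line from each conic and $\ell-q$ free lines. This leaves $f+2q-\ell\ge2c$ lines for the couples. The last assertion also follows from \eqref{ids}.
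\end{proof}

The number of planes chosen in $\PP^p$ will be at most $T_p$, where
\[T_6=\sigma(d-1),\qquad T_p=\lfloor s_p(d-1)\rfloor\quad(p\ge7).\]
Put $\kappa=\lfloor d/2\rfloor+2\gamma$. If $p\ge7$ and $t=T_p$, then $\ell+2c\le\kappa$ in \eqref{div}.

\begin{lem}\label{ineq}
Let $n\ge8$ and $\rho=\rho_n$.
\begin{itemize}
\item[(a)] $\rho\le T_{n-2}$, $\ \rho<T_7$, and $N(n-2,d-1)-\rho r_{d-1}\ge\gamma d$.
\item[(b)] $\frac{n-2}ns_{n-1}(d)\ge2\rho+\frac{2\kappa}{d+2}$.
\item[(c)] $\frac{n-3}{n-2}\mu_{n-1}\ge\frac12\rho(d+2)+2\gamma$.
\item[(d)] $T_7\ge\kappa$, $\ T_8\ge2\kappa-1$, and $T_9\ge3\kappa-2$.
\item[(e)] Suppose that $p\ge7$ or $(n,p)=(8,6)$. Then $Q=\rho+(p-4)\gamma$ satisfies $Q\le\mu_{p-1}$ and $(Q+\gamma)d\le N(p-1,d-1)$.
\item[(f)] $T_6+\dots+T_n\ge s_n(d)$. If $p\ge6$ and $n\ge2p-3$, then $T_{p+1}+\dots+T_n\ge s_n(d)$.
\item[(g)] If $d\ge6$, then $T_6+T_7\le s_7(d)-5$.
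\end{itemize}
\end{lem}

\begin{proof}
For $n=8$ and $d=3,\dots,9$ we have $\rho=3,5,0,6,7,27,0$, and we substitute these values in (a)--(e). In all other cases we replace $\rho$ by its upper bound $r_{d-1}-1$. Then (a)--(c) become weaker as $n$ grows, and (e) becomes weaker as $p$ grows. It remains to treat $(n,p)=(8,6)$ for $d\ge10$, and $(n,p)=(9,7)$ for $d\ge3$. These cases and (d) are direct comparisons of explicit functions of $d$.

For (f), note that every $k\ge7$ satisfies
\[T_k\ge\frac{2d+3}{2d+4}\,s_k(d-1)=\frac{2d+3}{2d}\bigl(s_k(d)-s_{k-1}(d)\bigr).\]
Indeed, $s_k(d-1)\ge2d+4$ unless $d=3$ and $k\le9$, where its values are $6$, $\frac{15}2$ and $\frac{55}6$. So it is enough to prove each assertion of (f) for the smallest $n$ allowed.

For the first assertion, $T_6+T_7+T_8$ equals $17$ and $34$ for $d=3$ and $d=4$, which suffices. For $d\ge5$,
\[T_6+T_7+T_8-s_8(d)\ge\frac{d^2+13d-38}{28(d+2)}\,s_6(d-1)-2>0.\]
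The second assertion holds whenever $3N(2p-3,d)\ge(2d+3)N(p,d)$. The ratio $N(2p-3,d)/N(p,d)$ increases with $p$. The inequality holds for $p=7$, $d\ge3$, and for $p=6$, $d\ge5$. For $p=6$ and $d=3,4$, we have $T_7+T_8+T_9=22,50$, while $s_9(d)=22,\frac{143}3$.

Finally, (g) follows from \eqref{ids} and the upper bound on $\sigma$, with a direct check at $d=13$.
\end{proof}

\section{The general case}\label{general}

By Remark \ref{reduce}, and since the degrees $d\le1$ are trivial, Theorem \ref{main} follows from part (A) of the next result.

\begin{thm}\label{induction}
Let $d\ge2$.
\begin{itemize}
\item[(A)] Let $n\ge6$, and let $X\subset\PP^n$ be a generic union of $s$ planes and $f$ lines. If $n=6$, assume that $s\le\sigma(d)$. Then $X$ has maximal rank in degree $d$. If $X$ is large in degree $d$, then also $(I_X)_{d-1}=0$.
\item[(B)] In $\PP^7$, the union of $\lfloor s_7(d)\rfloor$ generic planes and $f$ generic lines of a hyperplane is independent in degree $d$, provided that $\lfloor s_7(d)\rfloor r_d+f(d+1)\le N(7,d)$.
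\end{itemize}
\end{thm}

\begin{proof}
We use induction on $d$. For $d=2$, maximal rank is Theorem \ref{known}(iv). A large $X$ then has $\dim(I_X)_2\le2$, so it lies in no hyperplane. For $d\le4$, the number $s_7(d)$ is an integer, so $f=0$ in (B), and (B) follows from (A).

Let $d\ge3$. We may assume that $X$ is large and, after deleting planes, that $s\le\lceil s_n(d)\rceil$. By induction, the hypothesis of Lemma \ref{cut} holds for every standard cut in $\PP^p$ with $p\ge6$ and $t\le T_p$. By Theorem \ref{known}(i) it also holds for the standard cuts in $\PP^5$ with $t=0$. For $n\ge7$ we have $T_n\ge s_n(d-2)$ by \eqref{ids}. Maximal rank in degree $d-2$ therefore shows that
\begin{equation}\label{planesonly}
\text{$T_n$ generic planes in $\PP^n$ lie on no hypersurface of degree $d-2$.}
\end{equation}

\medskip\noindent\emph{Case 1: $n=6$ and $\sigma(d-1)<s\le\sigma(d)$.} We prove more than (A). For $(\alpha',\beta')$ as in Theorem \ref{P5}, we allow $2\alpha'$ of the planes to form hinges and $2\beta'$ others to form plane pairs.

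Put $t=s-a(d)$. By Proposition \ref{numbers}(i), we have $t\le T_6$, and we can choose $t$ planes including exactly one from each hinge and each pair. The count in Lemma \ref{enough} and Proposition \ref{numbers}(ii) give $f\ge\ell+\lfloor\Theta_0\rfloor\ge\ell+2c$.

Now specialize as in Lemma \ref{cut}. For each hinge, put the unchosen plane and the length two scheme in $H$. The chosen plane meets $H$ along the common line, so the trace of the hinge is a plane with an arrow. Formula \eqref{euler} and the proof of Lemma \ref{cut} are unchanged. The trace is a configuration $Z$ as in Theorem \ref{P5}, so it has maximal rank.

\medskip\noindent\emph{Case 2: $n=7$ and $s>T_7+T_6$.} Keep $T_7$ planes generic, and put all the other components in a hyperplane $H$. The number of planes in $H$ satisfies $\sigma(d-1)<s-T_7\le\sigma(d)$, and it is at least $2(\alpha+\beta)$ by Proposition \ref{numbers}(i). Using Lemma \ref{degen}, form $\alpha$ hinges and $\beta$ plane pairs in $H$.

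Suppose that a limit form of degree $d$ vanishes on $H$, and divide it by the equation of $H$. The quotient vanishes on the $T_7$ generic planes, on $\alpha$ generic lines of $H$ and at $\beta$ generic points of $H$. By (B) in degree $d-1$, the planes and lines leave a space of forms of dimension $\beta$. By \eqref{planesonly}, the points then force the quotient to be zero.

The trace on $H$ satisfies \eqref{euler}, and it has maximal rank by Case 1. As in Lemma \ref{cut}, this proves (A).

The lines stayed in $H$ throughout this degeneration, so the same argument proves (B) for $d\ge5$. Indeed, $s=\lfloor s_7(d)\rfloor$ falls under the present case, by Lemma \ref{ineq}(g) for $d\ge6$, and because $37>22+10$ for $d=5$.

\medskip\noindent\emph{Case 3: all the remaining cases.} We perform successive cuts in $\PP^n,\PP^{n-1},\dots$, making each trace large by Remark \ref{reduce}. Call a cut \emph{terminal} if it chooses all the remaining planes. Call a cut in $\PP^p$ \emph{full} if it is not terminal and $t=T_p$. Put $\rho=\rho_n$ if $n\ge8$, and $\rho=0$ if $n\le7$.

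\smallskip\noindent\emph{The first cut.} If $s\le T_n$, the first cut is standard and terminal; its existence is checked below. Otherwise we take $t=T_n$. If $f\ge\kappa$, a standard cut exists. For $n=7$ a standard cut always exists: if $d\le5$ then $\ell=c=0$, and if $d\ge6$ then $f\ge\kappa$ by Lemma \ref{ineq}(g).

Suppose that $n\ge8$ and $f<\kappa$. Since $X$ is large, $s>s_n(d)-2\kappa/(d+2)$. So $s-T_n\ge2\rho$ by \eqref{ids} and Lemma \ref{ineq}(b). We then take $\ell=0$ and form $\rho$ couples of planes. Lemma \ref{cut} applies by induction and \eqref{planesonly}.

\smallskip\noindent\emph{The later cuts.} These are all standard. In $\PP^p$ we choose one plane from every pair containing a plane. We then choose as many free planes as possible, subject to $t\le T_p$. Pairs containing a plane occur only in $\PP^{n-1}$ and $\PP^{n-2}$, so Lemma \ref{ineq}(a) shows that this rule can be followed.

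Each cut is full or terminal, with one possible exception. If the first cut created plane pairs, the second may run out of free planes and leave exactly $\rho$ planes, all in mixed pairs. The third cut is then terminal.

Let the terminal cut take place in $\PP^p$. We have $p\ge6$ and $n\le2p-4$. For $n\le7$ this follows from the bounds on $s$ in the present case. For $n\ge8$ it follows from Lemma \ref{ineq}(f), or from $p=n-2$ in the exceptional situation. The total number of couples formed, up to and including the terminal cut, is therefore at most
\[Q=\rho+(p-4)\gamma.\]
This number satisfies the inequalities of Lemma \ref{ineq}(e). We now check that the required standard cuts exist.

\smallskip\noindent\emph{Full cuts.} We claim that $f\ge\kappa$ after every full cut. By Lemma \ref{enough}(i), this makes the next full cut possible.

A full cut that chooses only free planes creates at least $T_7\ge\kappa$ free lines. Suppose instead that the first cut created plane pairs. It also created $T_n$ free lines. The second and third cuts, if full, each use at most $\kappa$ free lines and create at least $T_7-\rho\ge1$. The third can be full only if $n\ge9$. So the claim follows from Lemma \ref{ineq}(d).

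\smallskip\noindent\emph{The exceptional second cut.} Here $q=b=0$ and exactly $\rho$ planes are left unchosen. The cut exists by Lemma \ref{enough}(iii) and Lemma \ref{ineq}(c).

\smallskip\noindent\emph{The terminal cut.} Here
\[\Theta\ge\mu_{p-1}\ge Q\ge b+\max\{q,2c\},\]
so the cut exists if $\ell\ge q$. This inequality holds if it is the first cut, since then $q=0$. It also holds after the exceptional cut, since then $q\le\gamma\le\ell$ by Lemma \ref{ineq}(a). After a full cut we have $f\ge\kappa\ge2c$, so Lemma \ref{enough}(ii) covers the possibility $\ell<q$.

\smallskip\noindent\emph{Conclusion.} We are left with a large union of lines and $q\le Q$ conics in $\PP^{p-1}$. We make one more standard cut, with $t=0$. By Lemma \ref{ineq}(e) we have $\Theta=\mu_{p-1}\ge\max\{q,2c\}$ and $\ell\ge q+c$. So Lemma \ref{enough}(iii) provides a cut that chooses a line from every conic.

Its trace in $\PP^{p-2}$ consists of lines, $c$ conics and $\ell-q\ge c$ points. This trace has maximal rank by \eqref{conics}. Applying Lemma \ref{cut} to the cuts in reverse order completes the proof.
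\end{proof}

\section{Applications}

\noindent{\bf Sums of forms in few variables.} The decomposition problem of \cite[\S6]{CCG} allows one summand in three variables. In eight or more variables we can now allow any number of such summands.

\begin{prop}
Let $V$ be the space of linear forms in $n+1\ge8$ variables. Let $U_1,\dots,U_s\subset V$ be generic subspaces of dimension $3$, and let $U'_1,\dots,U'_f\subset V$ be generic subspaces of dimension $2$. Then
\[S^dV=S^dU_1+\dots+S^dU_s+S^dU'_1+\dots+S^dU'_f\]
if and only if $s\binom{d+2}2+f(d+1)\ge\binom{n+d}n$.
\end{prop}

\begin{proof}
The annihilator of the sum is $(I_X)_d$, where $X\subset\PP(V)$ is the union of the corresponding planes and lines. Apply Theorem \ref{main}.
\end{proof}

\noindent{\bf Regularity.} Theorem \ref{main} also determines the Castelnuovo--Mumford regularity exactly.

\begin{prop}
Let $X\subset\PP^n$, $n\ge7$, be a nonempty generic union of planes, lines and points. Then $\operatorname{reg}I_X=d_0+1$, where $d_0$ is the least $d\ge0$ with $hp(X,d)\le\binom{n+d}n$.
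\end{prop}

\begin{proof}
The sheaf $\mathcal O_X(k)$ has no higher cohomology for $k\ge-2$. Hence, for $d\ge0$, the ideal $I_X$ is $(d+1)$-regular exactly when $H^1(\mathcal I_X(d))=0$. This means that $HF(X,d)=hp(X,d)$.
\end{proof}

\section{Final remarks}

For configurations of dimension two, the conjecture of \cite{CCG} also includes $\PP^5$ and $\PP^6$. We have not proved it in $\PP^5$, nor in $\PP^6$ beyond the range of Theorem \ref{main}.

The reason is visible in Proposition \ref{numbers}. Starting from planes in $\PP^7$, two cuts leave a configuration in $\PP^5$ in which generic points account for about $\frac1{21}$ of the conditions. This is enough to absorb the error $w$ of Section \ref{base}. Starting from planes alone in $\PP^6$, one cut leaves no isolated points. An extension of our method to the last two spaces would need a version of Section \ref{base} in which every level is filled exactly.

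\end{document}
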